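\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{defn}{\begin{definition}\rm}{\end{definition}}
\newenvironment{exa}{\begin{example}\rm}{\end{example}}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1.} }{\hfill$\square$\par\smallskip}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\Gid}{{\cal G}_{\rm id}}
\newcommand{\px}{\partial_x}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Disc}{Disc}
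\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Poisson pencils without dispersionless limit:\\ normal forms, gluing, and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the germs of holomorphic semisimple Poisson pencils up to Miura transformations, without assuming that they have a dispersionless limit. A pencil with $N$ components, whose ultralocal term has corank $n$, is determined by a symmetric polynomial matrix and by $N(n+1)$ functions of one variable, $N$ of which are central invariants. These data can be prescribed arbitrarily. We deduce that every semisimple pencil is the potential form of a pencil with a dispersionless limit, and we characterize the exact pencils. The invariants are preserved by Dirac reduction, and we compute them for a class of generalized Drinfeld-Sokolov structures.
\par\smallskip\noindent
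{\it Keywords:\/} Poisson pencils; Miura transformations; central invariants; Kronecker pencils; Birkhoff factorization; classical $W$-algebras.
\end{abstract}

\section{Introduction}

Poisson pencils $P_\lambda=P_2-\lambda P_1$ of the form
\begin{equation}\label{intro}
P_a^{ij}=\epsilon^{-1}F_a^{ij}(w)+G_a^{ij}(w)\px+\Gamma^{ij}_{k,a}(w)w^k_x+O(\epsilon),\qquad i,j=1,\dots,N,\quad a=1,2,
\end{equation}
are the objects of the classification program for integrable PDEs of Dubrovin and Zhang \cite{DZ}. The program has been developed for $F_1=F_2=0$, when the pencil has a dispersionless limit. If this limit is semisimple, it is described by an integrable system \cite{F01,M02}, and its deformations are labelled by $N$ functions of one variable, the central invariants. Dubrovin, Liu and Zhang proved that these determine the deformation \cite{LZ05,DLZ06}. Carlet, Posthuma and Shadrin proved that they can be chosen arbitrarily \cite{CPS18}.

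Many important pencils have no dispersionless limit. Among them are the generalized Drinfeld-Sokolov (DS) structures attached to non-principal nilpotent elements. Dinar has studied these by reducing them further, to smaller pencils that do have such a limit \cite{Di19,Di23}. Lorenzoni, Pedroni and Raimondo \cite{LPR} considered the roots of the characteristic polynomial as invariants of an arbitrary pencil (\ref{intro}), showed that they survive the DS reduction, and gave evidence that they survive other reductions. As far as we know, there has been no classification theorem for $F\neq0$: it was not known which invariants distinguish such pencils, nor which values they can take.

This paper has two aims. The first is to answer both questions for semisimple pencils. We call a pencil semisimple if the leading coefficient of its characteristic polynomial has $N$ distinct nonconstant roots, which for $F=0$ is the usual condition. Let $n$ be the corank of $F_2-\lambda F_1$. Theorem \ref{main} gives a bijection between Miura classes of germs of semisimple pencils and explicit \emph{spectral data}. These consist of an $n\times n$ symmetric polynomial matrix and of $n+1$ arbitrary functions of one variable for each of the $N$ roots. No differential equation is imposed on the data. For $n=N$ we recover the holomorphic versions of the theorems of \cite{DLZ06,CPS18}.

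The second aim is to use the classification. We prove that every semisimple pencil is obtained from one with a dispersionless limit by replacing some of the fields with their potentials. We extend the exactness criterion of Falqui and Lorenzoni \cite{FL}. We also show that the spectral data are preserved by Dirac reduction, and we compute them for the generalized DS structures of distinguished nilpotent elements of semisimple type.

The method is to let Miura transformations depend holomorphically on $\lambda$. Away from the roots, $P_\lambda$ then becomes constant, and near a root it becomes the sum of a constant bracket and a Virasoro bracket. The pencil is rebuilt from these pieces by a Birkhoff factorization in the Miura group. Several ingredients have precedents. The normal forms away from the roots are versions with parameters of the results of \cite{W}, \cite[Section 2.4]{DZ} and \cite{G,DMS}. The cohomology at a root is essentially the Gelfand-Fuks cohomology of formal vector fields on the line \cite{Fu}; for the KdV pencil it was computed in \cite{LZ13,CPS16}, where $\lambda$ is also treated as a variable. Reconstructing a pencil from data over the $\lambda$-line is the idea of the finite-dimensional theory of Gelfand and Zakharevich \cite{GZ} and Turiel \cite{Tu}.

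Section \ref{sec:data} defines the spectral data and states the main theorem. Section \ref{sec:nf} contains the normal forms, and Section \ref{sec:glue} the gluing theorem and the proof of the classification. Exactness and potential forms are treated in Section \ref{sec:exact}, reduction and DS structures in Section \ref{sec:DS}. The cohomological computations are in the Appendix.

\section{Spectral data of Poisson pencils}\label{sec:data}

We work near a point $w_0\in\bb C^N$. The parameter $\epsilon$ only records the differential degree, so we omit it and write a bivector as a formal series
\begin{equation}\label{bivector}
P=\sum_{d\ge0}P^{[d]},\qquad P^{[d]}=\sum_{l=0}^dA_{d,l}\,\px^{d-l}.
\end{equation}
Here $A_{d,l}$ is a matrix of differential polynomials of degree $l$, with $\deg \px^sw=s$. In (\ref{intro}) the term $P^{[d]}$ carries the factor $\epsilon^{d-1}$. A \emph{Miura transformation} is a series $\varphi=\sum_{d\ge0}\varphi^{[d]}$ of vectors of differential polynomials, where $\deg\varphi^{[d]}=d$ and $\varphi^{[0]}$ is a local biholomorphism. \emph{The coefficients of all the terms of a series are required to be holomorphic on one common neighbourhood of $w_0$.} Two germs of pencils are \emph{Miura equivalent} if they are related by a Miura transformation, independent of $\lambda$, that sends one base point to the other.

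Following \cite{DLZ08,LPR}, we attach to a pencil its symbol and its characteristic polynomial,
$$
\pi_\lambda(p;w)=\sum_{d\ge0}A_{d,0}\,p^d=F_\lambda(w)+p\,G_\lambda(w)+\dots,\qquad R(p,\lambda;w)=\det\pi_\lambda(p;w).
$$
The matrix $F_\lambda$ is a finite-dimensional Poisson pencil, and $G_\lambda$ is symmetric. A Miura transformation replaces $\pi(p)$ by $l(p)\pi(p)l(-p)^t$, where $l(p)$ is a power series and $l(0)$ is the Jacobian of $\varphi^{[0]}$. Hence $R$ is multiplied by an invertible series, and both $F_\lambda$ and the form
$$
g_\lambda=G_\lambda|_{\ker F_\lambda}
$$
transform as tensors. We call $(F,g)$ the \emph{leading pair}.

Let $n$ be the corank of $F_\lambda(w)$ at generic $(w,\lambda)$. Then
$$
R=p^nR_0(\lambda;w)+O(p^{n+1}),\qquad \deg_\lambda R_0\le N .
$$

\begin{lem}\label{corank}
Near a point where $F_\lambda(w)$ has corank $n$, the function $R_0$ is the product of $\det g_\lambda$ and a nonvanishing factor. If $F_{\lambda_0}(w)$ has larger corank, then $R_0(\,\cdot\,;w)$ vanishes at least to second order at $\lambda_0$.
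\end{lem}
\begin{pf}
The first claim is seen in a frame adapted to $\ker F_\lambda$. In the second case the corank is at least $n+2$, because $F$ is skew. So $R$ vanishes at least to order $n+2$ in the variables $(p,\lambda-\lambda_0)$.
\end{pf}

\begin{defn}
A pencil is \emph{semisimple at $w_0$} if $R_0(\lambda;w_0)$ has $N$ distinct roots $u_1,\dots,u_N$, and the corresponding roots $u^i(w)$ of $R_0(\lambda;w)$ satisfy $du^i(w_0)\ne0$.
\end{defn}

If $\deg_\lambda R_0<N$ we say that $\lambda=\infty$ is a root; it can be moved to a finite position by changing the basis $P_1,P_2$. By Lemma \ref{corank}, for a semisimple pencil $F_\lambda(w_0)$ has corank $n$ for every $\lambda\in\bb P^1$.

\paragraph{Kronecker pencils.}
We recall the linear algebra of this situation. Fix integers $k_1\ge\dots\ge k_n\ge0$. Let $I$ be the dual of the space of vectors of polynomials $(b_1(\zeta),\dots,b_n(\zeta))$ with $\deg b_a\le k_a$, and let $\Theta$ be the space of such vectors with $\deg b_a<k_a$. Define a pencil of skew forms on $I\oplus\Theta$ by declaring $I$ and $\Theta$ isotropic and setting
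\begin{equation}\label{kron}
F_\lambda(\alpha,\beta)=\alpha\big((\zeta-\lambda)\beta\big),\qquad \alpha\in I,\quad\beta\in\Theta .
\end{equation}
By the Jordan-Kronecker theorem \cite{Th}, every pencil of skew forms whose corank is $n$ for all $\lambda\in\bb P^1$ is isomorphic to exactly one of these. In particular $N=\sum_a(2k_a+1)$.

The kernel of (\ref{kron}) has the frame $e_a(\lambda)\colon b\mapsto b_a(\lambda)$, and $e_a$ is polynomial of degree $k_a$. The other frames with these degrees are $\sum_ae_aT_{ab}$, where
\begin{equation}\label{T}
T\in GL_n(\bb C[\lambda]),\qquad \deg T_{ab}\le k_b-k_a .
\end{equation}
Each of them is the image of $e$ under an automorphism of (\ref{kron}), obtained by letting $T^t$ act on vectors of polynomials.

\paragraph{Invariants at a root.}
Let $\lambda^i(p;w)=u^i(w)+\dots$ be the root of $p^{-n}R$ that extends $u^i$. We will prove in Proposition \ref{root} the following two facts.

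First, near $(w_0,u_i)$ there is a unique Casimir function $v_i(w,\lambda)$ of $F_\lambda$ which vanishes to first order along $\lambda=u^i(w)$ and satisfies
\begin{equation}\label{eikonal}
g_\lambda(dv_i,dv_i)=2v_i .
\end{equation}
Here and below $d$ is taken at fixed $\lambda$. We set
$$
\xi_i(\lambda)=dv_i(w_0,\lambda)\in\ker F_\lambda(w_0).
$$
The covector $\xi_i(u_i)$ spans the kernel of $g_{u_i}(w_0)$.

Second, there is a unique germ $c_i$ at $u_i$ such that $\lambda=\lambda^i(p;w)$ is the solution of
\begin{equation}\label{dispersion}
v_i(w,\lambda)+6\,c_i(\lambda)\,p^2=0 .
\end{equation}
We call $c_1,\dots,c_N$ the \emph{central invariants}. Writing $\lambda^i=u^i+\lambda^i_2p^2+\dots$, we get $c_i(u^i)=\lambda_2^i/(3f^i)$ with $f^i=-2/\partial_\lambda v_i|_{\lambda=u^i}$. If $F=0$, the $\lambda$-derivative of (\ref{eikonal}) gives $f^i=G_1(du^i,du^i)$, so this is the definition of \cite{DLZ06,DLZ08}.

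\begin{exa}
For the KdV pencil $P_\lambda=-2(u-\lambda)\px-u_x+\frac12\px^3$ we have $v=\lambda-u$, $\xi=-du$ and $c=\frac1{24}$.
\end{exa}

\begin{defn}\label{data}
A set of \emph{spectral data} consists of
\begin{enumerate}
\item[a)] integers $k_1\ge\dots\ge k_n\ge0$ with $\sum_a(2k_a+1)=N$;
\item[b)] a symmetric $n\times n$ matrix of polynomials $g(\lambda)$, with $\deg g_{ab}\le k_a+k_b+1$, whose determinant has $N$ distinct roots $u_1,\dots,u_N$;
\item[c)] for each $i$, a holomorphic germ $\xi_i\colon(\bb C,u_i)\to\bb C^n$ such that $\xi_i(u_i)$ spans $\ker g(u_i)$;
\item[d)] for each $i$, a holomorphic germ $c_i\colon(\bb C,u_i)\to\bb C$.
\end{enumerate}
Two sets are \emph{equivalent} if they are related by $g\mapsto T^tgT$ and $\xi_i\mapsto T^{-1}\xi_i$, with $T$ as in (\ref{T}).
\end{defn}

A semisimple pencil has spectral data, obtained by writing $g_\lambda(w_0)$ and $\xi_i(\lambda)$ in a frame $e_a(\lambda)$. Their equivalence class is a Miura invariant. Our main result is that there are no other invariants and no relations.

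\begin{theorem}\label{main}
Taking spectral data gives a bijection between Miura equivalence classes of germs of semisimple Poisson pencils and equivalence classes of spectral data.
\end{theorem}

The classification can also be stated in the form familiar from the case $F=0$.

\begin{cor}\label{fixed}
Let $P$ be a pencil, semisimple at $w_0$.
\begin{enumerate}
\item[a)] Every pencil with the same leading pair and the same central invariants is Miura equivalent to $P$.
\item[b)] For arbitrary germs $c_1,\dots,c_N$ at $u_1,\dots,u_N$, there is a pencil with the same leading pair as $P$ and with these central invariants.
\end{enumerate}
\end{cor}

For $F=0$ these are the theorems of \cite{DLZ06} and \cite{CPS18}, for holomorphic germs. In that case the $\xi_i$ are $N^2$ functions of one variable that parametrize the dispersionless limit. This agrees with the count of $N(N-1)$ functions for the rotation coefficients \cite{F01} and $N$ more for the Lam\'e coefficients.

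\section{Normal forms for families of Poisson brackets}\label{sec:nf}

Let $K\subsetneq\bb P^1$ be compact. An object \emph{over $K$} is a series whose coefficients also depend on $\lambda$ and are holomorphic on one common neighbourhood of $\{w_0\}\times K$. A \emph{family} is a Poisson bivector (\ref{bivector}) over $K$, not necessarily linear in $\lambda$. If $\infty\in K$, a family may have a simple pole there, and the statements of this section refer to $P/(\lambda-\lambda_*)$ with $\lambda_*\notin K$.

The definitions of $F$, $g$, $R_0$ and Lemma \ref{corank} apply to families. A family is \emph{regular over $K$} if $R_0(\lambda;w_0)\ne0$ on $K$. It has a \emph{simple root} at $u$ if $R_0(\lambda;w_0)$ has a simple zero at $u$ and the corresponding root of $R_0(\lambda;w)$ has nonzero differential at $w_0$.

We use two groups of Miura transformations over $K$:
$$
\CG=\{\varphi\mid\varphi^{[0]}(w)=w+O(|w-w_0|^2)\},\qquad \Gid=\{\varphi\mid\varphi^{[0]}(w)=w\}.
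$$
The first preserves $F_\lambda(w_0)$, $g_\lambda(w_0)$, $\xi_i$ and $c_i$. The second preserves the whole leading pair.

Let $\CF$ be the space of local multivectors, with the Schouten bracket (see the Appendix). A vector field $X$ acts on $\CF$ by $[X,\cdot\,]$. The elements of $\Gid$ are the exponentials $e^X$ of the vector fields of positive degree. A path $\varphi_s$ of Miura transformations has \emph{generator} $X_s$ if $\partial_s(\varphi_sa)=[X_s,\varphi_sa]$ for all $a\in\CF$. If $X_s^{[0]}$ vanishes at $w_0$, then $X_s$ generates a path for $0\le s\le1$: one integrates $X^{[0]}_s$ near $w_0$, and the higher terms follow by quadratures.

We write $J$ for the standard symplectic matrix, regarded as a bivector of degree zero in variables $y^1,\dots,y^{N-n}$. The next lemma is proved in the Appendix.

\begin{lem}\label{coh}
Let all coefficients be holomorphic on the product of a polydisc centred at the origin and an open set of values of $\lambda$.
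\begin{enumerate}
\item[a)] In variables $(y,z)$, there is a decomposition $\CF=\CF(z)\oplus\CF'$, where $\CF(z)$ consists of the multivectors in the variables $z$ alone. The differential $[J,\cdot\,]$ vanishes on $\CF(z)$, preserves $\CF'$, and is acyclic on $\CF'$.
\item[b)] If $\eta(\lambda)$ is an invertible symmetric matrix, then $[\eta\px,\cdot\,]$ has no cohomology on $\CF(z)$ in degrees $d\ge1$.
\item[c)] In variables $(v,t^2,\dots,t^n)$, consider the bracket $(2v\px+v_x)\oplus\Id\px$. A bivector cocycle of degree $d\ge2$ is a coboundary if $d\ne3$. If $d=3$, it is the sum of a coboundary and of $\kappa(\lambda)\px^3\oplus0$, for some function $\kappa$.
\end{enumerate}
The primitives are defined on the same domain and depend holomorphically on any further parameters.
\end{lem}

\begin{prop}\label{split}
Let $P$ be a family such that $F$ has constant corank $n$ near $\{w_0\}\times K$. There are coordinates $(y,z)$ over $K$, vanishing at $w_0$, in which $F=J\oplus0$. In any such coordinates, an element of $\Gid$ brings $P$ to the form $J\oplus Q$, where $Q=Q^{[1]}+Q^{[2]}+\dots$ is a family in the variables $z$. The term $Q^{[1]}$ is a Poisson bracket of hydrodynamic type with metric $g$.
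\end{prop}
\begin{pf}
Holomorphic vector bundles on an open Riemann surface are trivial, and exact sequences of them split \cite{Fo}. So the usual inductive proof of the Darboux theorem can be carried out over $K$. Namely, there is a function $y^1$, affine in $w$ and zero at $w_0$, whose Hamiltonian vector field is nonzero at $w_0$ for all $\lambda\in K$. There is also a holomorphic family of hyperplanes through $w_0$ transversal to this field. Let $y^2$ be the time of the flow, measured from the hyperplane, and repeat the construction on $\{y^1=y^2=0\}$.

Suppose now that $P^{[1]},\dots,P^{[d-1]}$ lie in $\CF(z)$. The Jacobi identity gives
$$
2[J,P^{[d]}]+\sum_{0<j<d}[P^{[j]},P^{[d-j]}]=0 .
$$
The first term lies in $\CF'$ and the sum lies in $\CF(z)$, so both vanish. By Lemma \ref{coh}a), $P^{[d]}=Q^{[d]}+[J,X]$, with $Q^{[d]}\in\CF(z)$ and $X$ of degree $d$. The second summand is removed by $e^{\pm X}$, and we continue by induction. The last assertion holds because $\Gid$ preserves $g$.
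\end{pf}

\begin{prop}\label{regular}
Let $P$ be regular over $K$. There are coordinates $(y,z)$ over $K$, vanishing at $w_0$ and constructed from the leading pair alone, in which an element of $\Gid$ brings $P$ to the form
\begin{equation}\label{nf-reg}
J\oplus\eta(\lambda)\px .
\end{equation}
\end{prop}
\begin{pf}
The metric of $Q^{[1]}$ is nondegenerate, hence flat \cite{DN}. Replace $z$ by the flat coordinates with the same $1$-jet at the origin. They are unique, so they are single-valued and holomorphic over $K$. Now $Q^{[1]}=\eta(\lambda)\px$. The lowest term of $Q-\eta\px$ is a cocycle, and by Lemma \ref{coh}b) these terms can be removed one after the other.
\end{pf}

\begin{prop}\label{root}
Let $P$ have a simple root at $u$. Over a small disc centred at $u$ there are coordinates $(y,v,t)$, constructed from the leading pair alone and with $y,t$ vanishing at $w_0$, in which an element of $\Gid$ brings $P$ to the form
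\begin{equation}\label{nf-root}
J\oplus\big(2v\px+v_x+12\,c(\lambda)\px^3\big)\oplus\Id\px .
\end{equation}
The functions $v$ and $c$ are characterized by (\ref{eikonal}) and (\ref{dispersion}).
\end{prop}
\begin{pf}
By Lemma \ref{corank} we can apply Proposition \ref{split}. Write $Q^{[1]}=g^{ab}\px+\Gamma^{ab}_ez^e_x$ and $\sigma=\det g$. Since the root is simple, $d\sigma\ne0$. So for each $\lambda$ the set $H=\{\sigma=0\}$ is a smooth hypersurface, along which $g$ has corank one.

We first show that $d\sigma$ spans $\ker g$ on $H$. The identities
$$
\Gamma^{ab}_e+\Gamma^{ba}_e=\partial_eg^{ab},\qquad g^{ae}\Gamma^{bf}_e=g^{be}\Gamma^{af}_e
$$
hold off $H$ by \cite{DN}, and on $H$ by continuity. Let $\alpha$ span $\ker g$ at a point of $H$. Contracting the second identity with $\alpha_b\alpha_f$ shows that the covector $\Gamma^{bf}_e\alpha_b\alpha_f=\frac12\alpha_b\alpha_f\,\partial_eg^{bf}$ lies in $\ker g$. This covector is a nonzero multiple of $d\sigma$.

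Hence $g(d\sigma,\cdot)=\sigma Y$ for a holomorphic vector field $Y$. Since $\det g$ vanishes only to first order, $Y(\sigma)\neq0$. Use $\sigma$ and $n-1$ first integrals $z^2,\dots,z^n$ of $Y$ as coordinates. The covariant metric becomes
$$
\frac{d\sigma^2}{\sigma\,Y(\sigma)}+\sum_{a,b\ge2}g_{ab}\,dz^adz^b ,
$$
with $g_{ab}$ holomorphic and invertible. On the double cover $\sigma=\rho^2$ this metric is holomorphic, nondegenerate and flat. In flat coordinates centred at the origin, the isometry $\rho\mapsto-\rho$ is a linear reflection. So there are orthonormal flat coordinates $\tau,t^2,\dots,t^n$, holomorphic in $\lambda$, with $\tau$ odd and the $t^a$ even in $\rho$. Then $v=\tau^2/2$ and the $t^a$ are holomorphic coordinates downstairs, and
$$
Q^{[1]}=(2v\px+v_x)\oplus\Id\px .
$$

Adding $\kappa(\lambda)\px^3\oplus0$ to $Q^{[1]}$ gives again a Poisson bracket, the first block being the Virasoro bracket. By Lemma \ref{coh}c) we can therefore remove $Q^{[2]}$, reduce $Q^{[3]}$ to this form, and then remove all higher terms. Finally we translate $t$ by a function of $\lambda$, so that it vanishes at $w_0$. This proves (\ref{nf-root}).

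The characteristic polynomial of (\ref{nf-root}) is $p^n(2v+12cp^2)$, which gives (\ref{dispersion}). That equation determines $c$, because the root is nonconstant. If $v'$ is another solution of (\ref{eikonal}) vanishing to first order on $H$, then $\tau'=\sqrt{2v'}$ is holomorphic on the double cover, vanishes on $\tau=0$, and satisfies $g(d\tau',d\tau')=1$. By uniqueness for this noncharacteristic Cauchy problem, $\tau'=\pm\tau$.
\end{pf}

\begin{cor}\label{local}
Let $P,P'$ be families with the same $F_\lambda(w_0)$ and $g_\lambda(w_0)$.
\begin{enumerate}
\item[a)] If they are regular over $K$, they are $\CG$-equivalent over $K$.
\item[b)] If they have a simple root at $u$, with the same $\xi$ and $c$, they are $\CG$-equivalent over a small disc centred at $u$.
\end{enumerate}
If they have the same leading pair, $\CG$ can be replaced by $\Gid$.
\end{cor}
\begin{pf}
It is enough to choose normal coordinates for $P$ and $P'$ with the same $1$-jets at $w_0$. In case a), the two coframes at $w_0$ differ by a linear map, holomorphic in $\lambda$, that preserves $J\oplus0$. We apply it to the coordinates of $P'$ before using Proposition \ref{split}. The two matrices $\eta(\lambda)$ then coincide.

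In case b), the functions $v$ have the same differential $\xi$ and the same value $\frac12g(\xi,\xi)$ at $w_0$. For $\lambda\ne u$, both systems $dt$ are orthonormal frames of $\xi^\perp\subset\ker F_\lambda(w_0)$. By continuity they span the same subbundle also at $u$, so they differ by a holomorphic orthogonal matrix. We correct $t$ by this matrix, and $y$ as in case a).

If the leading pairs coincide, we use the same coordinates for both families.
\end{pf}

We also need to know that the automorphisms of a regular family are Hamiltonian.

\begin{prop}\label{auto}
Let $P$ be regular over $K\subset\bb C$, and let $\varphi\in\CG$ preserve $P$. There is a path $\varphi_s\in\CG$ of automorphisms of $P$, from $\varphi_0={\rm id}$ to $\varphi_1=\varphi$, with generator $[P,h_s]$. Here $h_s$ is a local functional over $K$ with $h_s^{[0]}=O(|w-w_0|^2)$, and both $\varphi_s$ and $h_s$ are holomorphic in $s$ near $[0,1]$.
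\end{prop}
\begin{pf}
We may assume that $P$ is (\ref{nf-reg}) and $w_0=0$. Dilations of $w$ multiply $P$ by constants, so $\chi_s(w)=s^{-1}\varphi(sw)$ preserves $P$. It is holomorphic at $s=0$, and $\chi_0\in\Gid$. Thus $\chi_0=e^W$, and $e^WP=P$ implies $[W,P]=0$. Put $\varphi_s=\chi_se^{(s-1)W}$. Its generator $X$ preserves $P$, and $X^{[0]}$ vanishes to second order at the origin.

We show that such a vector field is Hamiltonian. Its lowest term $X^{[d]}$ commutes with $J$, so by Lemma \ref{coh}a) it equals $Y+[J,h]$, with $Y\in\CF(z)$ and $h$ of degree $d$. After subtracting $[P,h]$, we may assume that $X^{[d]}=Y$. The next equation is
$$
[\eta\px,Y]+[J,X^{[d+1]}]=0 .
$$
Its two terms lie in $\CF(z)$ and $\CF'$, so $[\eta\px,Y]=0$. If $d=0$, then $Y$ is a Killing field of $\eta$ vanishing to second order, so $Y=0$. If $d\ge1$, Lemma \ref{coh}b) gives $Y=[\eta\px,h']=[P,h']$, with $h'\in\CF(z)$ of degree $d-1$. Subtracting it and continuing, we obtain a Hamiltonian for $X$.

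Its degree-zero part has two contributions. The $h$ found for $d=0$ is given by radial integration and vanishes to third order. The $h'$ found for $d=1$ is a function of $z$. We subtract its affine part, which is a Casimir of $P$.
\end{pf}

\section{Gluing and classification}\label{sec:glue}

Let $K^+\subset\bb C$ be a finite union of disjoint closed discs, $K^-$ the closure of its complement in $\bb P^1$, and $C=K^+\cap K^-$. By the Cauchy formula, every function $f$ over $C$ is uniquely a difference
\begin{equation}\label{cauchy}
f=f^+-f^-,\qquad f^\pm\mbox{ defined over }K^\pm,\qquad f^-|_{\lambda=\infty}=0 .
\end{equation}
This splitting does not shrink the domain in $w$, preserves the order of vanishing at $w_0$, and commutes with $\px$. So it applies to local multivectors. It has the following nonlinear version.

\begin{lem}\label{birkhoff}
Every $\varphi\in\CG$ over $C$ factors uniquely as $\varphi=(\varphi^-)^{-1}\varphi^+$, with $\varphi^\pm\in\CG$ over $K^\pm$ and $\varphi^-|_{\lambda=\infty}={\rm id}$. If $\varphi\in\Gid$, then $\varphi^\pm\in\Gid$. The factors depend holomorphically on parameters.
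\end{lem}
\begin{pf}
Uniqueness follows from the Liouville theorem. For existence, we first treat $\varphi^{[0]}$, by the argument of Kodaira's theorem on families of rational curves \cite{Ko}. Take $w_0=0$. Let $B$ be the Banach space of bounded holomorphic $\bb C^N$-valued functions on a union of thin annuli around $C$. Formula (\ref{cauchy}) gives $B=B^+\oplus B^-$, with bounded projections ${\rm pr}^\pm$, and the constants lie in $B^+$. The map
$$
\gamma\longmapsto{\rm pr}^+\,\varphi^{[0]}(\gamma(\lambda),\lambda)
$$
is holomorphic near $0\in B^+$, and its differential at $0$ is the identity. So a small constant $w$ has a unique small preimage $\gamma^+(w,\lambda)=w+O(|w|^2)$, which is holomorphic in $w$. The function $\gamma^-=\varphi^{[0]}(\gamma^+,\lambda)$ lies in $w+B^-$, and it is also $w+O(|w|^2)$. Thus $\varphi^{[0]}=\gamma^-(\gamma^+)^{-1}$, with $\gamma^\pm\in\CG$ over $K^\pm$.

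It remains to factor $(\gamma^-)^{-1}\varphi\gamma^+\in\Gid$. Suppose that $X$ has lowest term $Y=Y^+-Y^-$, of degree $d\ge1$. Then $e^{Y^-}e^Xe^{-Y^+}=e^{X'}$, where $X'$ starts in degree at least $d+1$. The infinite products obtained by iterating this step are finite in each degree, and the domain does not change. Each step is holomorphic in the parameters.
\end{pf}

The next theorem says that a pencil is determined by its behaviour near its roots, and that this behaviour can be modified freely. It does not require semisimplicity.

\begin{theorem}\label{glue}
\begin{enumerate}
\item[a)] Let $P^\pm$ be families over $K^\pm$, regular over $C$ and with the same $F_\lambda(w_0)$ and $g_\lambda(w_0)$ there. Then there is a Poisson pencil which is $\CG$-equivalent to $P^+$ over $K^+$ and to $P^-$ over $K^-$. If $P^\pm$ have the same leading pair over $C$, then $\CG$ can be replaced by $\Gid$.
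\item[b)] Let $P,P'$ be pencils, regular over $K^-$ and $\CG$-equivalent over $K^+$. Then they are Miura equivalent.
\end{enumerate}
\end{theorem}
\begin{pf}
a) By Corollary \ref{local}a), there is $\varphi\in\CG$ over $C$ with $\varphi P^+=P^-$. Factor it by Lemma \ref{birkhoff}. The families $\varphi^+P^+$ and $\varphi^-P^-$ agree over $C$. Together they define a Poisson bivector which is entire in $\lambda$, with at most a simple pole at infinity. So it is linear in $\lambda$. The same argument works in $\Gid$.

\smallskip
b) The data $F_\lambda(w_0)$ and $g_\lambda(w_0)$ of the two pencils agree on $K^+$, hence everywhere. By the hypothesis and Corollary \ref{local}a), there are $\psi^\pm\in\CG$ over $K^\pm$ with $\psi^\pm P=P'$. Then $\varphi=(\psi^-)^{-1}\psi^+$ preserves $P$ over $C$. Take the path $\varphi_s$ of Proposition \ref{auto} and factor it as $\varphi_s=(\varphi_s^-)^{-1}\varphi_s^+$. As in a),
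$$
P(s)=\varphi^+_sP=\varphi_s^-P
$$
is a pencil. We have $P(0)=P$. By uniqueness of the factorization, $\varphi_1^\pm=\rho\,\psi^\pm$ with $\rho$ independent of $\lambda$, so $P(1)=\rho P'$.

Let $Y_s^\pm$ be the generators of $\varphi_s^\pm$. Differentiating $\varphi_s^+=\varphi_s^-\varphi_s$, we find
$$
Y_s^+-Y_s^-=\varphi_s^-[P,h_s]=[P(s),H_s],\qquad H_s=\varphi_s^-h_s .
$$
Split $H_s=H_s^+-H_s^-$ as in (\ref{cauchy}). Then over $C$
$$
Y_s:=Y_s^+-[P(s),H_s^+]=Y_s^--[P(s),H_s^-] .
$$
The right-hand side is holomorphic at infinity, because the zero of $H_s^-$ cancels the pole of $P(s)$. So $Y_s$ is holomorphic on all of $\bb P^1$, and therefore independent of $\lambda$. Hamiltonian vector fields preserve $P(s)$, hence
$$
\partial_sP(s)=[Y_s^+,P(s)]=[Y_s,P(s)] .
$$
The degree-zero parts of $H_s^\pm$ vanish to second order at $w_0$, so $Y_s^{[0]}$ vanishes at $w_0$. The path generated by $Y_s$ thus exists up to $s=1$, fixes $w_0$, and carries $P$ to $\rho P'$.
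\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $K^+$ consist of small discs centred at $u_1,\dots,u_N$.

Suppose that two semisimple pencils have equivalent spectral data. By the discussion of Kronecker pencils, after an affine change of coordinates they have the same base point and the same $F_\lambda(w_0)$, $g_\lambda(w_0)$, $\xi_i$ and $c_i$. They are $\CG$-equivalent over $K^+$ by Corollary \ref{local}b), and Miura equivalent by Theorem \ref{glue}b).

Conversely, let spectral data be given. Let $F_\lambda$ be the pencil (\ref{kron}) on $I\oplus\Theta\simeq T^*_{w_0}\bb C^N$. Regard $g$ as a form on $\ker F_\lambda$, and $\xi_i$ as a local section of this bundle. The conditions in Definition \ref{data}b) imply that $g/\lambda$ is holomorphic and nondegenerate at infinity. Choose a holomorphic complement of $\ker F_\lambda$ over $K^-$, and extend $g$ by zero to a symmetric form $G_\lambda$. The operator
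$$
P^-=F_\lambda+G_\lambda\px
$$
is skew and has coefficients independent of $w$. So it is a family, regular over $K^-$.

Near $u_i$, the function $g(\xi_i,\xi_i)$ has a simple zero, because $\det g$ has one. Hence the linear form $g(\xi_i,\cdot)/(\lambda-u_i)$ on $\ker F_\lambda$ is holomorphic and does not vanish on $\xi_i$. Its kernel is a complement of $\xi_i$ on which $g$ is nondegenerate. Choose an orthonormal frame of this kernel, and a symplectic frame of a complement of $\ker F_\lambda$. Let $t$ and $y$ be the affine functions, zero at $w_0$, with these differentials, and let
$$
v=\tfrac12g(\xi_i,\xi_i)+\langle\xi_i,w-w_0\rangle .
$$
Define $P^+$ near $u_i$ by formula (\ref{nf-root}) in these coordinates, with $c=c_i$. It has a simple root at $u_i$, and it has the prescribed $F_\lambda(w_0)$, $g_\lambda(w_0)$, $\xi_i$ and $c_i$.

Theorem \ref{glue}a) now gives a pencil. Since $\CG$ preserves the roots at $w_0$ and the data attached to them, this pencil is semisimple and has the given spectral data.
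\end{pf}

\begin{pf}[Proof of Corollary \ref{fixed}]
The leading pair determines the $v_i$, and hence the $\xi_i$. This proves a). For b), let $P^-=P$. Let $P^+$ be given by (\ref{nf-root}) in the normal coordinates of $P$, with the new functions $c_i$. Then apply Theorem \ref{glue}a) with $\Gid$.
\end{pf}

\begin{rem}
In the normal form (\ref{nf-reg}) over $K^-$, the functionals $\int z^a\,dx$ are Casimirs of $P_\lambda$. In the original variables, their expansions in $\lambda^{-1}$ are $n$ Lenard-Magri chains of local functionals. So each set of spectral data also defines a hierarchy of commuting bi-Hamiltonian flows.
\end{rem}

\section{Exact pencils and potential forms}\label{sec:exact}

A pencil is \emph{exact} if there is a local vector field $Z$ with $L_ZP_2=P_1$ and $L_ZP_1=0$. Equivalently, the flow of $Z$ satisfies $\Phi_s^*P_\lambda=P_{\lambda-s}$. We call a leading pair \emph{exact} if the flow of some vector field on $\bb C^N$, defined near $w_0$, satisfies $\Phi_s^*(F_\lambda,g_\lambda)=(F_{\lambda-s},g_{\lambda-s})$. For $F=0$ the next result is due to Falqui and Lorenzoni \cite{FL}.

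\begin{theorem}
A semisimple pencil is exact if and only if its leading pair is exact and its central invariants are constant.
\end{theorem}
\begin{pf}
If $P$ is exact, its leading pair is exact, with the vector field $Z^{[0]}$. Moreover, $\Phi_s^*u^i=u^i+s$. As a function of $w$, the $i$-th central invariant of $\Phi_s^*P_\lambda$ is $c_i(u^i+s)$, while that of $P_{\lambda-s}$ is $c_i(u^i)$. So $c_i$ is constant.

Conversely, let $\Phi_s$ be the flow of a vector field $Z_0$ which makes the leading pair exact, and let the $c_i$ be constant. For small $s$, the pencil $\Phi_s^*P_{\lambda+s}$ has the same leading pair and central invariants as $P_\lambda$. By Corollary \ref{fixed}a) it equals $\rho_sP_\lambda$ for a Miura transformation $\rho_s$. We can take $\rho_s$ holomorphic in $s$, because the normal coordinates do not depend on $s$, and all the other steps of Sections \ref{sec:nf} and \ref{sec:glue} are holomorphic in parameters. Replacing $\rho_s$ by $\rho_s\rho_0^{-1}$, we may assume that $\rho_0={\rm id}$. Differentiating at $s=0$ gives $L_{Z_0}P_\lambda-P_1=L_YP_\lambda$, with $Y$ independent of $\lambda$. So $P$ is exact, with $Z=Z_0-Y$.
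\end{pf}

We now show where pencils without dispersionless limit come from. Let $\tilde P$ be a pencil with $\tilde F=0$, written in coordinates $(r^1,\dots,r^{N-m},\psi^1,\dots,\psi^m)$ centred at the base point. Suppose that the $\int\psi^a dx$ are Casimirs of both brackets, and that the $\psi\psi$-block of $\tilde G_\lambda$ vanishes. Then the $\psi$-columns of $\tilde P$ annihilate constants, and the $\psi\psi$-block starts in degree two. Together with skew-symmetry, this gives
\begin{equation}\label{potential}
\tilde P=S\hat PS^*,\qquad S=\diag(\Id,\px),
\end{equation}
for a series of differential operators $\hat P$. Substitute $\psi=q_x$ (that is, $\psi=\epsilon q_x$) and expand in powers of $q_x$. Then $\hat P$ becomes a pencil of the form (\ref{bivector}) in the variables $(r,q)$. Its Jacobi identity holds on covectors whose $q$-components are $x$-derivatives, and so on all covectors, by locality. We call $\hat P$ the \emph{potential form} of $\tilde P$. The relation between $q$ and $\psi$ is that between phases and wave numbers in Whitham theory \cite{DN}.

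\begin{theorem}\label{pot}
Every semisimple pencil is Miura equivalent to the potential form, with $m=(N-n)/2$, of a pencil that has a semisimple dispersionless limit and the same central invariants.
\end{theorem}
\begin{pf}
Identify $T^*_{w_0}\bb C^N$ with $I\oplus\Theta$ as in (\ref{kron}), so that $\dim\Theta=m$. Let $\tilde g_\lambda$ be the symmetric pencil which equals $G_\lambda(w_0)$ on $I\times I$, equals $F_\lambda(w_0)$ on $I\times\Theta$, and vanishes on $\Theta\times\Theta$. Then $\Theta^\perp=\ker F_\lambda\oplus\Theta$, and the form induced on $\Theta^\perp/\Theta$ is $g_\lambda(w_0)$. So $\det\tilde g_\lambda$ has the simple roots $u_1,\dots,u_N$.

At $\lambda=u_i$, the linear form $G_\lambda(\xi_i,\cdot)$ on $I$ vanishes on $\ker F_\lambda$. It therefore equals $-F_\lambda(\cdot,\beta_i)$ for some $\beta_i\in\Theta$, and $\xi_i(u_i)+\beta_i$ spans $\ker\tilde g_{u_i}$. Let $\tilde P$ be a pencil with the spectral data $k_1=\dots=k_N=0$, $\tilde g$, $\tilde\xi_i=\xi_i+\beta_i$ and $c_i$. It has a semisimple dispersionless limit.

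Fix $\beta\in\Theta$. It is orthogonal to $\tilde\xi_i(\lambda)$ for all $\lambda$ near $u_i$, so in the normal form (\ref{nf-root}) of $\tilde P$ it is a combination of the $dt^a$. Thus over each of $K^\pm$ there is a Casimir of $\tilde P_\lambda$, linear in $t$ or in $z$, whose degree-zero part has value $0$ and differential $\beta$ at $w_0$. By Lemma \ref{coh}b), a Casimir of a regular family with $F=0$ is determined by this $1$-jet. So the two Casimirs agree over $C$. They define a Casimir which is independent of $\lambda$, and hence common to both brackets.

Let $\beta$ run through a basis of $\Theta$. By a Miura transformation, take densities of these Casimirs as coordinates $\psi^a$, and complete them with coordinates $r$ whose differentials at $w_0$ span $I$. The $\psi^a$ are flat coordinates, so the $\psi\psi$-block of $\tilde G_\lambda$ does not depend on $w$. It vanishes at $w_0$, hence identically. So the potential form $\hat P$ is defined.

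By (\ref{potential}), the symbols are related by
$$
\tilde\pi(p)|_{\psi=0}=\diag(\Id,p)\,\hat\pi(p)\,\diag(\Id,-p).
$$
Thus the $rr$-block of $\hat F$ is zero, the $rq$-block of $\hat F$ is minus the $r\psi$-block of $\tilde G$, and the $rr$-blocks of $\hat G$ and $\tilde G$ agree. It follows that $\hat F$ has corank $n$, and that at $w_0$ it has the kernel $\ker F_\lambda\subset I$, with the form $g_\lambda(w_0)$. Also $\hat R=\pm p^{-2m}\tilde R|_{\psi=0}$.

Since $\tilde g(d\tilde v_i,d\psi^a)=0$, the function $\tilde v_i|_{\psi=0}$ is a Casimir of $\hat F$ and satisfies (\ref{eikonal}) for $\hat g$. Its differential at $w_0$ is $\xi_i$. So $\hat P$ is semisimple, with $\hat v_i=\tilde v_i|_{\psi=0}$, and by (\ref{dispersion}) its central invariants are the $c_i$. Hence $\hat P$ has the spectral data of the given pencil, and Theorem \ref{main} applies.
\end{pf}

\section{Reduction and generalized DS structures}\label{sec:DS}

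Let $P$ be a family over $K$, and let $\CQ$ be a submanifold through $w_0$. In coordinates adapted to $\CQ$, write the restriction of $P$ to $\CQ$ as $\left(\begin{smallmatrix}\sf A&\sf B\\ \sf C&\sf D\end{smallmatrix}\right)$, where $\sf D$ corresponds to the constraints. Assume that ${\sf D}^{[0]}$ is invertible at the points of $\{w_0\}\times K$. The Dirac reduction $P'={\sf A}-{\sf BD}^{-1}{\sf C}$ is then a family on $\CQ$ \cite{Di14,DSKV}. Bi-Hamiltonian reductions are described by the same formula in \cite[Section 3]{LPR}, where it is used to compare the characteristic polynomials in the DS case. In fact all our invariants are preserved.

\begin{prop}\label{dirac}
On $\CQ$ we have $R=R'\det\pi_{\sf D}$, where $\pi_{\sf D}$ is the symbol of $\sf D$. Restriction of covectors identifies $\ker F$ with $\ker F'$, and $g$ with $g'$. A simple root of $P$ is a simple root of $P'$, with $v'=v|_\CQ$ and $c'=c$.
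\end{prop}
\begin{pf}
Symbols are multiplicative, so $\pi'=\pi_{\sf A}-\pi_{\sf B}\pi_{\sf D}^{-1}\pi_{\sf C}$. This gives the first claim. With $E(p)=\left(\begin{smallmatrix}\Id\\-\pi_{\sf D}^{-1}\pi_{\sf C}\end{smallmatrix}\right)$ we have
$$
\pi(p)E(p)=\begin{pmatrix}\pi'(p)\\0\end{pmatrix},\qquad \pi'(p)=E(-p)^t\pi(p)E(p).
$$
By the first identity, $E(0)$ maps $\ker F'$ isomorphically onto $\ker F$, and its inverse is the restriction. Differentiating the second identity at $p=0$ gives $g'=g$. Hence $v|_\CQ$ is a Casimir of $F'$, has nonzero differential, and satisfies (\ref{eikonal}). Finally, $c'=c$ by (\ref{dispersion}).
\end{pf}

Let $\mf g$ be a simple Lie algebra with root system $\Delta$ and normalized Killing form $\langle\cdot,\cdot\rangle$. For $A\in\mf g$, consider the affine pencil on $\mf g$, with the signs of \cite[Section 6]{LPR}. Its symbol is
\begin{equation}\label{affine}
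\pi_\lambda(p;w)(X,Y)=-\langle w-\lambda A,[X,Y]\rangle-p\,\langle X,Y\rangle,\qquad X,Y\in\mf g .
\end{equation}
Up to a constant factor,
\begin{equation}\label{Raffine}
R=p^{{\rm rk}\,\mf g}\prod_{\alpha>0}\big(p^2-\alpha(w-\lambda A)^2\big),\qquad R_0=\Disc(w-\lambda A).
\end{equation}
Here the roots are evaluated on a conjugate of the semisimple part, and $\Disc$ is the invariant polynomial $\prod_{\alpha\in\Delta}\alpha$.

Let $f$ be a nilpotent element, included in an $\mf{sl}_2$-triple $(e,h,f)$. Let $\mf g=\bigoplus\mf g_j$ be the grading by $\frac12\ad h$, and $\kappa$ its maximal degree. Let $\CQ=f+\mf g^e$ be the Slodowy slice, and take $A\in\mf g_\kappa$. The Dirac reduction to $\CQ$ is the generalized DS pencil, whose second bracket is the classical $W$-algebra of $f$ \cite{Di14}.

\begin{lem}
On the Slodowy slice, $\det\pi_{\sf D}$ is a nonzero constant.
\end{lem}
\begin{pf}
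The block $\pi_{\sf D}$ is the restriction of (\ref{affine}) to $[e,\mf g]$, which is a graded complement of $\mf g^f$. The term $\langle f,[X,Y]\rangle$ is nondegenerate on it, and pairs the degrees $i,j$ with $i+j=1$. Since $\mf g^e\subset\mf g_{\ge0}$, all the other terms pair degrees with $i+j\le0$. So the matrix is block triangular, with constant invertible diagonal blocks.
\end{pf}

For this choice of $\CQ$, the lemma confirms the guess of \cite[Section 6]{LPR} that the reduced and unreduced characteristic polynomials differ by a constant factor.

Suppose now that $f$ is \emph{distinguished of semisimple type} \cite{EKV,Di19}. We use the following properties of these elements: the grading is integral, $\mf g^f\cap\mf g_0=0$, and $A$ can be chosen so that $f+A$ is regular semisimple. We fix such an $A$.

\begin{theorem}\label{DS}
At a generic point $w_0\in\CQ$, the generalized DS pencil is semisimple, with $N=\dim\mf g^e$ and $n={\rm rk}\,\mf g$. The bundle $\ker F_\lambda(w_0)$ is the centralizer of $w_0-\lambda A$, and $g=-\langle\cdot,\cdot\rangle$. If $\pm\alpha_i$ are the roots that vanish on $w_0-u_iA$, then
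\begin{equation}\label{cDS}
v_i=-\frac{\alpha_i(w-\lambda A)^2}{2\langle\alpha_i,\alpha_i\rangle},\qquad c_i=\frac1{48}\langle\alpha_i^\vee,\alpha_i^\vee\rangle .
\end{equation}
These data determine the germ of the pencil up to Miura equivalence.
\end{theorem}
\begin{pf}
Give weight $j+1$ to the linear coordinates along $\mf g^e\cap\mf g_j$. Then $\Disc|_\CQ$ is homogeneous of weight $|\Delta|$. Since $f+A$ is regular semisimple, $\Disc(w-\lambda A)$ has degree $|\Delta|/(\kappa+1)$ in $\lambda$, with constant leading coefficient.

To see that this degree is $N$, consider the automorphism $\omega=\exp\big(\pi\sqrt{-1}\,\ad h/(\kappa+1)\big)$. Its fixed subalgebra is $\mf g_0$, of dimension $N$. It multiplies $f+A$ by a primitive $(\kappa+1)$-th root of unity. So it preserves the Cartan subalgebra $\mf g^{f+A}$, and permutes the root spaces in orbits of size $\kappa+1$. A fixed vector in this Cartan subalgebra lies in $\mf g_0\cap\mf g^f=0$. Each orbit of root spaces contributes one fixed vector, so $N=|\Delta|/(\kappa+1)$.

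The polynomial $\Disc$ is reduced on $\mf g$. It remains reduced on $\CQ$, because $\CQ$ is transversal to the adjoint orbits it meets. Hence the $N$ roots are distinct for generic $w_0$. Since $u^i(w+sA)=u^i(w)+s$, their differentials do not vanish. Thus the pencil is semisimple.

By Proposition \ref{dirac}, its invariants can be computed from (\ref{affine}). This gives $\ker F$ and $g$. The Casimirs are the functions of the invariant polynomials of $w-\lambda A$, and on them $g$ is minus the Euclidean metric of a Cartan subalgebra. At a simple zero of $\Disc$ exactly one pair of roots $\pm\alpha_i$ vanishes, so $\alpha_i^2$ is a holomorphic Casimir there. The function $v_i$ in (\ref{cDS}) satisfies (\ref{eikonal}). By (\ref{Raffine}), $\lambda^i(p;w)$ solves $\alpha_i(w-\lambda A)^2=p^2$. Comparing with (\ref{dispersion}), we get $12c_i=1/\langle\alpha_i,\alpha_i\rangle$, which is (\ref{cDS}). The last assertion is Theorem \ref{main}.
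\end{pf}

For principal $f$, the second formula in (\ref{cDS}) is that of Dubrovin, Liu and Zhang \cite{DLZ08}. For the other $f$ it concerns the whole $W$-algebra, which has no dispersionless limit. The same computation applies beyond the distinguished case.

\begin{exa}
The fractional KdV pencil of \cite[Section 7]{LPR} is the reduction of (\ref{affine}), with $\mf g=\mf{sl}_3$ and $A=e_{12}+e_{23}$, to the matrices
$$
w=\begin{pmatrix}0&w^1&w^3\\0&w^0&w^2\\1&0&-w^0\end{pmatrix}.
$$
The constraints are spanned by $e_{12}$, $e_{23}$, $e_{13}$ and $\diag(-2,1,1)$, and ${\sf D}^{[0]}$ is constant and invertible. The characteristic polynomial of the matrix $w-\lambda A$ is $\mu^3-s_2\mu-s_3$, where
$$
s_2=(w^0)^2+w^3,\qquad s_3=(w^1-\lambda)(w^2-\lambda)-w^0w^3 .
$$
At a generic point, $ds_3$ and $ds_2$ form a frame of $\ker F_\lambda$, of degrees $(k_1,k_2)=(1,0)$. In this frame
$$
g=-\begin{pmatrix}\frac23s_2^2&3s_3\\3s_3&2s_2\end{pmatrix},\qquad \det g=\tfrac13\big(4s_2^3-27s_3^2\big).
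$$
There are four distinct nonconstant roots, so the pencil is semisimple, with $N=4$ and $n=2$. By (\ref{cDS}) all four central invariants are $\frac1{24}$. By Theorem \ref{pot}, it is Miura equivalent to the potential form, in one field, of a four-component pencil with a dispersionless limit.
\end{exa}

\begin{rem}
Theorem \ref{main} does not cover multiple or constant roots. These occur, for instance, at $\lambda=\infty$ for the unreduced DS pencil. If $R_0(\lambda;w_0)$ is not identically zero, Theorem \ref{glue} still reduces the classification to a local problem at each root, but we do not solve that local problem here. Nor do we treat smooth non-analytic coefficients.
\end{rem}

\section*{Appendix}

Here we prove Lemma \ref{coh}. We use the standard description of local multivectors \cite{G,LZ13}. Let $\CA$ be the algebra of differential polynomials in the $w^i$ and in odd variables $\theta_i$, and write $w_{(s)}=\px^sw$ and $\theta_{(s)}=\px^s\theta$. Then $\CF=\CA/\px\CA$, and a bivector is written $P=\frac12\int\theta_iP^{ij}\theta_j$. If $P$ is Poisson, the differential $[P,\cdot\,]$ is induced by the derivation
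$$
D=\sum_{i,s}\left(\px^s\frac{\delta P}{\delta\theta_i}\,\frac{\partial}{\partial w^i_{(s)}}+\px^s\frac{\delta P}{\delta w^i}\,\frac{\partial}{\partial\theta_{i,(s)}}\right),
$$
which commutes with $\px$ and satisfies $D^2=0$. We write $\CA^k_d$ for the part of degree $k$ in the odd variables and of differential degree $d$. All the homotopies below are linear, preserve the polydisc, and are holomorphic in the parameters.

\subsection*{A.1 The ultralocal bracket}

For $P=J$ we have $D=\sum J^{ab}\theta_{b,(s)}\,\partial/\partial y^a_{(s)}$. This is the de Rham differential in the variables $y^a_{(s)}$, with $dy^a_{(s)}=J^{ab}\theta_{b,(s)}$. Let $\CA'$ be the ideal of the elements that vanish when all the $y_{(s)}$ and $dy_{(s)}$ are set to zero. Then $\CA=\CA(z)\oplus\CA'$, and both summands are preserved by $D$ and $\px$.

Let $\iota$ be the contraction with $\sum y^a_{(s)}\partial/\partial y^a_{(s)}$. The operator $D\iota+\iota D$ counts the variables $y_{(s)}$ and $dy_{(s)}$, and radial integration inverts it on $\CA'$. Both operators commute with $\px$, so the resulting homotopy descends to $\CF'=\CA'/\px\CA'$. This proves a).

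\subsection*{A.2 The constant metric}

Let $P$ have degree one, and let $a\in\CA^k_d$ represent a cocycle in $\CF$. Then
\begin{equation}\label{descent}
Da=\px b,\qquad b\in\CA^{k+1}_d .
\end{equation}
Since $\px$ is injective on $\CA^{k+1}$, we have $Db=0$. If $b=Db'$, then $a-\px b'$ is $D$-closed. Hence $\int a$ is a coboundary provided that $b$ is exact and $H^k_d(\CA,D)=0$.

For $P=\eta\px$, the derivation $D$ is the de Rham differential in the variables $z^a_{(s)}$, with $dz^a_{(s)}=\eta^{ab}\theta_{b,(s+1)}$. By the Poincar\'e lemma, $H(\CA,D)$ is the exterior algebra in the $\theta_{a,(0)}$, over the functions of $\lambda$. It is concentrated in degree $d=0$. This proves b).

\subsection*{A.3 The bracket at a root}

Let $\theta$ be the odd partner of $v$, and $\theta_a$ that of $t^a$. For $P=(2v\px+v_x)\oplus\Id\px$ we have $D=D_v+D_t$, where $D_t$ is as in A.2 and
$$
D_v=\sum_s\left(\px^s(2v\theta_{(1)}+v_{(1)}\theta)\frac{\partial}{\partial v_{(s)}}+\px^s(\theta\theta_{(1)})\frac{\partial}{\partial\theta_{(s)}}\right).
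$$
The homotopy for $D_t$ anticommutes with $D_v$. So $H(\CA,D)$ is the tensor product of the exterior algebra in the $\theta_{a,(0)}$ with the cohomology of $D_v$ on the differential polynomials in $v$ and $\theta$.

The anticommutator of $D_v$ and $\partial/\partial\theta_{(1)}$ is the derivation
$$
\sum_s\left((s+2)\,v_{(s)}\frac{\partial}{\partial v_{(s)}}+(s-1)\,\theta_{(s)}\frac{\partial}{\partial\theta_{(s)}}\right).
$$
It is diagonal on monomials, with integer eigenvalues. Dividing by the nonzero eigenvalues preserves the radius of convergence in $v$. So only the monomials of weight zero contribute to the cohomology. The only variable of negative weight is $\theta$, which has weight $-1$ and occurs at most once. The monomials of weight zero are therefore
$$
1,\qquad\theta_{(1)},\qquad\theta\theta_{(2)},\qquad\theta\theta_{(1)}\theta_{(2)} .
$$
Since $D_v\theta_{(1)}=\theta\theta_{(2)}$, the cohomology of $D_v$ is spanned by $1$ and $\theta\theta_{(1)}\theta_{(2)}$, over the functions of $\lambda$.

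Thus, for $d\ge1$, we have $H^2_d(\CA,D)=0$. Also $H^3_d(\CA,D)=0$ unless $d=3$, and $H^3_3(\CA,D)$ is spanned by $\theta\theta_{(1)}\theta_{(2)}$. Finally,
$$
D\big(\theta_{(1)}\theta_{(2)}\big)=\px\big(\theta\theta_{(1)}\theta_{(2)}\big),\qquad \int\theta_{(1)}\theta_{(2)}=-\int\theta\theta_{(3)} .
$$
So in (\ref{descent}), with $k=2$, the element $b$ is exact if $d\neq3$. If $d=3$, it becomes exact after subtracting from $a$ a suitable multiple of $\theta_{(1)}\theta_{(2)}$, with a coefficient that depends only on $\lambda$. This proves c).

\begin{thebibliography}{99}

\bibitem{CPS16} G.~Carlet, H.~Posthuma, S.~Shadrin, {\it Bihamiltonian cohomology of KdV brackets}, Comm. Math. Phys. {\bf 341} (2016).

\bibitem{CPS18} G.~Carlet, H.~Posthuma, S.~Shadrin, {\it Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed}, J. Differential Geom. {\bf 108} (2018).

\bibitem{DMS} L.~Degiovanni, F.~Magri, V.~Sciacca, {\it On deformation of Poisson manifolds of hydrodynamic type}, Comm. Math. Phys. {\bf 253} (2005).

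\bibitem{DSKV} A.~De Sole, V.G.~Kac, D.~Valeri, {\it Dirac reduction for Poisson vertex algebras}, arXiv:1306.6589.

\bibitem{Di14} Y.~Dinar, {\it $W$-algebras and the equivalence of bihamiltonian, Drinfeld-Sokolov and Dirac reductions}, arXiv:0911.2116.

\bibitem{Di19} Y.~Dinar, {\it Algebraic classical $W$-algebras and Frobenius manifolds}, arXiv:1911.00271.

\bibitem{Di23} Y.~Dinar, {\it Low dimensional bihamiltonian structures of topological type}, arXiv:2302.06841.

\bibitem{DLZ06} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, {\it On Hamiltonian perturbations of hyperbolic systems of conservation laws I: quasi-triviality of bi-Hamiltonian perturbations}, Comm. Pure Appl. Math. {\bf 59} (2006).

\bibitem{DLZ08} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, {\it Frobenius manifolds and central invariants for the Drinfeld-Sokolov bihamiltonian structures}, Adv. Math. {\bf 219} (2008).

\bibitem{DN} B.~Dubrovin, S.P.~Novikov, {\it Hydrodynamics of weakly deformed soliton lattices. Differential geometry and Hamiltonian theory}, Russian Math. Surveys {\bf 44} (1989).

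\bibitem{DZ} B.~Dubrovin, Y.~Zhang, {\it Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov-Witten invariants}, arXiv:math/0108160.

\bibitem{EKV} A.G.~Elashvili, V.G.~Kac, E.B.~Vinberg, {\it Cyclic elements in semisimple Lie algebras}, Transform. Groups {\bf 18} (2013).

\bibitem{FL} G.~Falqui, P.~Lorenzoni, {\it Exact Poisson pencils, $\tau$-structures and topological hierarchies}, Physica D {\bf 241} (2012).

\bibitem{F01} E.V.~Ferapontov, {\it Compatible Poisson brackets of hydrodynamic type}, J. Phys. A {\bf 34} (2001).

\bibitem{Fo} O.~Forster, {\it Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{Fu} D.B.~Fuks, {\it Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, 1986.

\bibitem{GZ} I.M.~Gelfand, I.~Zakharevich, {\it Webs, Veronese curves, and bihamiltonian systems}, J. Funct. Anal. {\bf 99} (1991).

\bibitem{G} E.~Getzler, {\it A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. {\bf 111} (2002).

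\bibitem{Ko} K.~Kodaira, {\it A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. {\bf 75} (1962).

\bibitem{LZ05} S.-Q.~Liu, Y.~Zhang, {\it Deformations of semisimple bihamiltonian structures of hydrodynamic type}, J. Geom. Phys. {\bf 54} (2005).

\bibitem{LZ13} S.-Q.~Liu, Y.~Zhang, {\it Bihamiltonian cohomologies and integrable hierarchies I: a special case}, Comm. Math. Phys. {\bf 324} (2013).

\bibitem{LPR} P.~Lorenzoni, M.~Pedroni, A.~Raimondo, {\it Poisson pencils: reduction, exactness, and invariants}, arXiv:1811.11830.

\bibitem{M02} O.I.~Mokhov, {\it Integrability of the equations for nonsingular pairs of compatible flat metrics}, Theoret. and Math. Phys. {\bf 130} (2002).

\bibitem{Th} R.C.~Thompson, {\it Pencils of complex and real symmetric and skew matrices}, Linear Algebra Appl. {\bf 147} (1991).

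\bibitem{Tu} F.-J.~Turiel, {\it On the local theory of Veronese webs}, arXiv:1001.3098.

\bibitem{W} A.~Weinstein, {\it The local structure of Poisson manifolds}, J. Differential Geom. {\bf 18} (1983).

\end{thebibliography}

\end{document}
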